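\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\let\geq\geqslant
\let\leq\leqslant
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\wt}{\widetilde}
\newcommand{\I}{{\mathcal I}}
\newcommand{\Z}{{\mathcal Z}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}

\begin{document}
\title[Invisible directions in Hamiltonian scattering]{Invisible directions, caustics and a trace formula in Hamiltonian scattering}
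\author{Claude}
\date{Autonomous unpublished manuscript}
\sloppy

\begin{abstract}
We consider classical scattering by a smooth compactly supported potential at a fixed energy. A direction is invisible if every particle sent in this direction leaves along the line on which it came. We prove that in every dimension a non-zero potential has only finitely many invisible directions, and that almost every parallel beam forms a caustic. No smallness or non-trapping assumption is made. In dimensions $n\geq3$, the $1$-jet of the scattering symplectomorphism on a single beam determines the convex hull of the shadow of the potential; in the Born approximation, no finite jet does so. We also obtain a trace formula with a non-negative integrand, and a sharp rigidity theorem for weakly anisotropic media.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.1}

Trace formulas in quantum scattering theory express integrals of the potential through the scattering data. The first of them is linear in the potential. The next one contains the integral of its square (see \cite{BF}), and so it prevents a real potential from escaping detection. In Hamiltonian mechanics, the role of the scattering matrix is played by the \emph{scattering symplectomorphism} $\wt S_E$, which sends the incoming line of a particle of energy $E$ to its outgoing line. Buslaev and Pushnitski \cite{BP} identified the Calabi invariant of $\wt S_E$ with the regularised phase space volume. This quantity is linear in the potential to leading order, and it may well vanish.

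The aim of this paper is to find classical identities with a definite sign, and to use them to decide how well a potential can be hidden. If $\wt S_E$ is the identity, then the potential is zero. This goes back to the rigidity theorems of Hopf, Michel, Gromov and Croke \cite{Hopf,Michel,Gromov,Croke}, which use particles coming from all directions. We ask what happens if $\wt S_E$ is trivial only for some directions. In geometrical optics, this is the question whether a smooth isotropic lens can act as a cloak over a limited range of angles; cf.\ \cite{Leonhardt}.

Our main result is that \emph{a non-zero potential has only finitely many invisible directions}, in any dimension. In fact, invisibility cannot persist even to first order under an infinitesimal rotation of one beam. This effect is absent from the linearised problem. It comes from a combination of the scattering data which vanishes identically in the Born approximation and whose next term is positive definite. In dimensions $n\geq3$, this combination can be formed on each of a family of parallel two-dimensional planes. We can therefore work near the edge of the support, where every smooth potential is small.

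Section~\ref{sec.2} introduces beams, invisible directions and the eikonal. The results are stated in Section~\ref{sec.3}, where they are also compared with earlier work. Section~\ref{sec.4} contains examples. The proofs occupy Sections~\ref{sec.5}--\ref{sec.9}. The standard facts about focal points that we need are listed in the Appendix.

\section{The main objects}\label{sec.2}

\subsection{Notation and assumptions}
The phase space is $\R^{2n}$, $n\geq2$, with coordinates $(q,p)$, and $H_0=\frac12\abs{p}^2$. Our main concern is the Hamiltonian
\begin{equation}
H(q,p)=\tfrac12\abs{p}^2+v(q),\qquad v\in C_0^\infty(\R^n;\R).
\label{pot}
\end{equation}
We also consider
\begin{equation}
H(q,p)=\tfrac12\sum_{j,k} g^{jk}(q)p_jp_k,
\label{met}
\end{equation}
where $g$ is a smooth Riemannian metric which equals the Euclidean metric $g_0$ outside a compact set. In both cases we fix $R$ such that the open ball $D=\{\abs{q}<R\}$ contains the support of the perturbation. The flows of $H$ and $H_0$ are denoted by $\Phi_t$ and $\Phi^0_t$.

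An energy $E>0$ is fixed throughout. It may be trapping, and it may be a critical value of $v$. Replacing $(v,E)$ by $(v/2E,1/2)$ only rescales time, so in the definitions and proofs we take $E=1/2$.

\subsection{Beams and the scattering symplectomorphism}
The free orbits are the oriented lines $y+\R\theta$, where $\theta\in\Sph^{n-1}$ and $y\perp\theta$; we denote them by $(\theta,y)$. The wave operator
$$
W_-(x,\theta)=\lim_{T\to+\infty}\Phi_T\circ\Phi^0_{-T}(x,\theta),\qquad x\in\R^n,\quad \theta\in\Sph^{n-1},
$$
is smooth, since locally the limit is attained at a finite $T$. Let $B_\theta(x)$ be the $q$-component of $W_-(x,\theta)$. Then $t\mapsto B_\theta(y+t\theta)$ is the trajectory with incoming line $(\theta,y)$. We call it a \emph{ray}; the rays with a given $\theta$ form a \emph{beam}.

A ray which leaves $D$ never returns. Hence each ray either stays in $D$ for all large $t$, or has an outgoing line
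$$
(\theta^+,y^+)=\wt S_E(\theta,y).
$$
The map $\wt S_E$ is the scattering symplectomorphism of \cite{BP}. Its domain is open, and it is smooth there.

\subsection{Invisible directions and caustics}
Put
$$
\delta(\theta,y)=\abs{\theta^+-\theta}+\abs{y^+-y},
\qquad
\delta(\theta)=\sup_{y\perp\theta}\delta(\theta,y),
$$
with $\delta(\theta,y)=\infty$ for a trapped ray. A direction $\theta$ is \emph{invisible} if $\delta(\theta)=0$. The \emph{caustic} of a beam is the set of critical values of $B_\theta$. We write
$$
\I=\{\theta\mid \delta(\theta)=0\},
\qquad
\Z=\{\theta\mid B_\theta\text{ has no critical points}\}.
$$

If $E>\max v$, then the trajectories of \eqref{pot} are reparametrised geodesics of the Jacobi metric
\begin{equation}
g=N^2g_0,\qquad N=(1-v/E)^{1/2}.
\label{jacobi}
\end{equation}
The reparametrisation does not affect $\wt S_E$, $\I$ or $\Z$. Whenever $E>\max v$, we regard \eqref{pot} as a special case of \eqref{met}, with rays parametrised by $g$-length.

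\subsection{The eikonal}\label{sec.eik}
Consider \eqref{met}. Suppose that $B_{\theta_0}$ is injective and has no critical points on a compact set $X$. Then $(x,\theta)\mapsto(B_\theta(x),\theta)$ is a diffeomorphism on a neighbourhood of $X\times\{\theta_0\}$. We write its inverse as $x=x(q,\theta)$ and define, near $B_{\theta_0}(X)\times\{\theta_0\}$,
\begin{equation}
h(q,\theta)=\theta\cdot x(q,\theta),
\qquad
w(q,\theta)=h(q,\theta)-\theta\cdot q.
\label{hw}
\end{equation}
The function $h$ is the \emph{eikonal}, and $w$ is the delay of the wave front relative to the free one. Behind the scatterer, $w$ is a generating function of $\wt S_E$; see Lemma~\ref{lma.eik}.

\section{Main results}\label{sec.3}

\subsection{Invisible directions}

\begin{theorem}\label{th.main}
Let $n\geq2$, $E>0$, and let $v\in C_0^\infty(\R^n;\R)$ be non-zero. Then the set $\I$ of invisible directions is finite. Moreover, for every $\theta_0\in\I$,
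\begin{equation}
\liminf_{\theta\to\theta_0}\frac{\delta(\theta)}{\abs{\theta-\theta_0}}>0.
\label{simple}
\end{equation}
\end{theorem}

The linear counterpart of the first statement is the theorem of Smith, Solmon and Wagner \cite{SSW}: a compactly supported function vanishes if its X-ray transform vanishes in infinitely many directions. That theorem rests on the analyticity of the Fourier transform, whereas $\wt S_E$ is merely smooth in $\theta$. The linear counterpart of \eqref{simple} is false (Example~\ref{ex.born}).

Invisible directions do occur (Example~\ref{ex.one}). Mirror bodies with such directions were found by Aleksenko, Plakhov and Roshchina \cite{AP,PR}. Bialy \cite{Bialy} studied their number for smooth Riemannian metrics and constructed metrics with $n(n+1)/2$ of them. For $n\geq3$, the isotropy of \eqref{pot} is essential in Theorem~\ref{th.main}; see Example~\ref{ex.warp}.

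\subsection{A support theorem}
In dimensions $n\geq3$, there is a more precise statement.

\begin{theorem}\label{th.supp}
Let $n\geq3$, let $H$ be given by \eqref{pot}, let $\theta_0,e,\nu$ be orthonormal vectors, and let $r\in\R$. Suppose that for every $y\perp\theta_0$ with $y\cdot\nu>r$,

(i) the line $(\theta_0,y)$ is a fixed point of $\wt S_E$;

(ii) the differential of $\wt S_E$ at $(\theta_0,y)$ fixes a tangent vector whose $\theta$-component is $e$.

\noindent
Then $v=0$ in the half-space $q\cdot\nu>r$.
\end{theorem}

\begin{corollary}\label{cor}
Let $n\geq3$ and $v\neq0$.

(i) Fix any $\theta_0$. Let $Y$ be the set of those $y\perp\theta_0$ for which $\wt S_E$ either is undefined at $(\theta_0,y)$ or has a $1$-jet there different from that of the identity. Then $Y$ and the orthogonal projection of $\supp v$ onto $\theta_0^\perp$ have the same closed convex hull.

(ii) Let $K$ be a compact subset of the interior of the convex hull of $\supp v$. The set of invisible directions remains finite if the law of motion is changed in any way inside $K$.
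\end{corollary}

In (ii), the set $K$ may contain mirrors, singularities or anisotropic media. Thus no object with a smooth isotropic coating of this kind is invisible from infinitely many directions.

These statements should be compared with the uniqueness theorem of Novikov \cite{Novikov} at a fixed large energy, and with the local rigidity theorems of Stefanov, Uhlmann and Vasy \cite{SUV} for $n\geq3$ and of Stefanov \cite{Stefanov} for $n=2$. Those results compare two arbitrary media, but they use an open set of rays. Theorem~\ref{th.supp} compares a medium with free space, and uses only a part of the $1$-jet of $\wt S_E$ on a submanifold of half the dimension.

\subsection{Caustics}
Below, hypersurfaces are embedded but not necessarily closed.

\begin{theorem}\label{th.caustic}
Let $v\neq0$ and $E>\max v$. Then $\Z$ is a compact set contained in a finite union of smooth hypersurfaces of $\Sph^{n-1}$. In particular, the beams which form a caustic make up an open set of directions of full measure.
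\end{theorem}

Rigidity theorems of Hopf type (see \cite{GG,Croke}, and \cite{BiP} for Newton's equations) show that \emph{some} beam must focus. Theorem~\ref{th.caustic} says that almost all of them do.

\subsection{A trace formula}
Let $E>\max v$. We say that the beam $\theta$ is \emph{regular} if each of its rays reaches the hyperplane $\theta\cdot q=R$, at a point $q_+(y)=B_\theta(y+t_+(y)\theta)$, and if $B_\theta$ maps the set $\{y+t\theta\mid -R\leq t\leq t_+(y)\}$ diffeomorphically onto the slab $\abs{\theta\cdot q}\leq R$. All beams are regular when $E$ is large, because then $B_\theta$ is $C^1$-close to the identity on bounded sets.

For a regular beam, $(t,y)$ are coordinates in the slab. In these coordinates the Jacobi metric has the form (see \eqref{jets} below)
\begin{equation}
g=dt^2+G^{-1}dy\cdot dy,
\label{fermi}
\end{equation}
where $G=G(t,y)$ is a positive definite $(n-1)\times(n-1)$ matrix. Let $\Delta_\theta$ be the Laplacian on $\Sph^{n-1}$.

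\begin{theorem}\label{th.trace}
For a regular beam,
\begin{multline}
\int_{\abs{y}<R}\bigl((n-1-\Delta_\theta)w\bigr)(q_+(y),\theta)\,dy
\\
=\int_{\abs{y}<R}\int_{-R}^{t_+(y)}
\Bigl(\Tr G+\frac{2}{N^n\sqrt{\det G}}-2n\,\theta\cdot\frac{\partial q}{\partial t}+n-1\Bigr)dt\,dy .
\label{trace}
\end{multline}
The integrand on the right is bounded below by
\begin{equation}
\Psi(N)=(n+1)N^{-2n/(n+1)}-2nN^{-1}+n-1,
\label{Psi}
\end{equation}
which is positive for $N\neq1$ and zero for $N=1$.
\end{theorem}

Since $\Psi(N)$ is comparable to $(v/E)^2$ for small $v/E$, this is a classical relative of the quadratic trace formula. The way the integral of $G$ along a ray is combined with a convexity inequality is close to the arguments of Berger and Kazdan \cite[Appendices D, E]{Besse} and of Green and Gulliver \cite{GG}. Here there is no averaging over directions.

\subsection{Anisotropic media}

\begin{theorem}\label{th.metric}
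For each $n\geq2$ and $R>0$ there is $\varepsilon>0$ with the following property. Let $H$ be given by \eqref{met}, where $g$ is not flat and $\norm{g-g_0}_{C^2}\leq\varepsilon$. Then for every $\theta_0\in\I$,
\begin{equation}
\limsup_{\theta\to\theta_0}\frac{\delta(\theta)}{\abs{\theta-\theta_0}^3}>0.
\label{cubic}
\end{equation}
Moreover, $\I$ and $\Z$ are contained in a finite union of smooth hypersurfaces of $\Sph^{n-1}$.
\end{theorem}

Both the exponent $3$ and the codimension one are sharp; see Examples~\ref{ex.warp} and \ref{ex.cubic}.

\begin{remark}
We do not know whether the smallness assumption in Theorem~\ref{th.metric} can be dropped for $n\geq3$. We also make no claim about determining a non-zero potential from a limited set of directions.
\end{remark}

\begin{remark}
Rigidity caused by a definite second order obstruction is familiar from the work of Fischer and Marsden \cite{FM} on scalar curvature. The absorption of higher order terms by interpolation is a standard device in inverse problems \cite{SU}, as is the removal of the support layer by layer \cite{SUV}. To the best of our knowledge, the identities \eqref{trace}, \eqref{slice} and \eqref{quartic} are new.
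\end{remark}

\section{Examples}\label{sec.4}
In this section $\theta_0=(1,0,\dots,0)$ and $\theta=(\theta_1,\eta)$, $\eta\in\R^{n-1}$.

\begin{example}\label{ex.born}
The linearisation of $\wt S_E$ at $v=0$ is generated by the X-ray transform $\int v(y+t\theta)\,dt$. Let $v=\partial_1^k\varphi$ with $\varphi\in C_0^\infty(\R^n)$. Derivatives in the direction $\theta$ integrate to zero along the line. So under the integral, $\partial_1$ can be replaced by $-\theta_1^{-1}\eta\cdot(\partial_2,\dots,\partial_n)$, and the transform is $O(\abs{\eta}^k)$. Thus, in the Born approximation, a potential can be invisible to any finite order.
\end{example}

\begin{example}\label{ex.one}
This is a simple case of the kind of construction used in \cite{Bialy}. Let $\alpha\in C_0^\infty(D)$ be non-zero and odd in $q_1$, with $\abs{\nabla\alpha}<1$. Put $a=q_1+\alpha$ and $N=\abs{\nabla a}$, and define $v$ by \eqref{jacobi}. Then $v\neq0$, since $\int(N^2-1)=\int\abs{\nabla\alpha}^2$. The rays of the beam $\theta_0$ are the gradient lines of $a$. Each of them crosses the hyperplane $q_1=0$ and is symmetric with respect to it. Hence $\pm\theta_0\in\I$.
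\end{example}

\begin{example}\label{ex.warp}
Let $g=dq_1^2+\dots+dq_{n-1}^2+f(q)^2dq_n^2$, where $f-1\in C_0^\infty(D)$ is small and non-zero. The sectional curvature $-\partial_1^2f/f$ does not vanish identically. All straight lines in the hyperplanes $q_n=\text{const}$ are geodesics, so $\I$ contains the hypersurface $\theta_n=0$.
\end{example}

\begin{example}\label{ex.cubic}
Write $q=(t,y)$. Let $F\in C_0^\infty(D)$ be a small non-zero function with values in symmetric matrices, odd in $t$. Define $g$ by \eqref{fermi} with $G=I+\partial_tF$. This metric is not flat, since otherwise the Jacobi fields $\partial/\partial y_j$ would be parallel and $G$ would equal $I$.

Clearly $B_{\theta_0}$ is the identity. By \eqref{w2} and \eqref{w3} below, the Taylor expansion of $w$ in $\eta$ starts with the terms $w_2=-\frac12F\eta\cdot\eta$ and $w_3$, where $\partial_tw_3$ is odd in $t$ and supported in $D$. Hence $w_2$ and $w_3$ vanish outside $D$. Estimate \eqref{lower} now gives $\delta(\theta)=O(\abs{\theta-\theta_0}^3)$.
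\end{example}

\section{Auxiliary statements}\label{sec.5}

\subsection{The eikonal as a generating function}

\begin{lemma}\label{lma.eik}
In the setting of Section~\ref{sec.eik}, let $(q,p)=W_-(x,\theta)$, where $x=x(q,\theta)=y+t\theta$ and $y\perp\theta$. Then
\begin{equation}
dh=p\cdot dq+x\cdot d\theta;
\label{dh}
\end{equation}
in particular, $\abs{d_qh}_g=1$. If $q\notin D$, then
\begin{equation}
\abs{d_qw}+\abs{d_\theta w}\leq(1+\abs{q})\,\delta(\theta,y).
\label{upper}
\end{equation}
If, in addition, $q$ lies on the outgoing part of the ray, then
\begin{equation}
\delta(\theta,y)\leq(1+2\abs{q})(\abs{d_qw}+\abs{d_\theta w}).
\label{lower}
\end{equation}
\end{lemma}

\begin{proof}
1. A geodesic flow preserves the form $p\cdot dq$ on the unit cosphere bundle. Applying this to $\Phi_T$ and $\Phi^0_{-T}$, we get
$$
W_-^*(p\cdot dq)=\theta\cdot dx=d(\theta\cdot x)-x\cdot d\theta,
$$
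which is \eqref{dh}. Therefore $dw=(p-\theta)\cdot dq+(x-q)\cdot d\theta$.

2. Let $q\notin D$. On the incoming part of the ray we have $p=\theta$ and $q=x$, so $dw=0$. On the outgoing part, $p=\theta^+$ and $q=y^++(q\cdot\theta^+)\theta^+$. Thus, for $e\perp\theta$,
$$
d_qw=\theta^+-\theta,
\qquad
d_\theta w(e)=e\cdot(y-y^+)-(q\cdot\theta^+)\,e\cdot(\theta^+-\theta).
$$
This gives \eqref{upper}. It also gives \eqref{lower}, since $\theta\cdot(y-y^+)=(\theta^+-\theta)\cdot y^+$ and $\abs{y^+}\leq\abs{q}$.
\end{proof}

For a unit vector $e\perp\theta_0$, put $\theta(s)=\theta_0\cos s+e\sin s$, and let $a,b,c$ be the derivatives of $h(q,\theta(s))$ of orders $0,1,2$ at $s=0$. By \eqref{hw} and \eqref{dh}, $a=t$ and $b=e\cdot y$. Differentiating $\abs{d_qh}^2_g=1$ in $s$, we obtain
\begin{equation}
\abs{da}_g=1,
\qquad
\langle da,db\rangle_g=0,
\qquad
\langle da,dc\rangle_g+\abs{db}_g^2=0.
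\label{jets}
\end{equation}
The first two identities give \eqref{fermi}, with $G_{jk}=\langle dy_j,dy_k\rangle_g$. For the Jacobi metric, the first identity reads $\abs{\nabla a}=N$, while the other two do not contain the potential at all:
\begin{equation}
\nabla a\cdot\nabla b=0,
\qquad
\nabla a\cdot\nabla c+\abs{\nabla b}^2=0.
\label{system}
\end{equation}

\subsection{Beams without caustics}

\begin{lemma}\label{lma.Z}
Let $H$ be given by \eqref{met}. If $\theta\in\Z$, then $B_\theta$ is a diffeomorphism of $\R^n$, no ray of the beam is trapped, and $w(q,\theta)=0$ for $q\notin D$. The set $\Z$ is closed.
\end{lemma}

\begin{proof}
1. The map $B_\theta$ is the normal exponential map of the hyperplane $P_\theta=\{\theta\cdot q=-R\}$. If $\theta\in\Z$, then $P_\theta$ has no focal points, so $B_\theta$ is a diffeomorphism by fact (b) of the Appendix. Hence $h(\cdot,\theta)$ is a smooth function on $\R^n$. It grows at unit rate along rays, and so no ray is trapped.

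2. The rays with $\abs{y}\geq R$ are straight, and they fill the complement of a cylinder. The other rays must stay inside this cylinder, so $\theta^+=\pm\theta$. The minus sign is impossible, as the half-space $\theta\cdot q\leq-R$ is already filled by the incoming parts of the rays. Thus $d_qw=0$ on the connected set $\R^n\setminus D$. Since $w=0$ on $P_\theta$, it vanishes on this set.

3. Let $\theta_k\in\Z$ and $\theta_k\to\theta$. The function $h(\cdot,\theta_k)$ is $1$-Lipschitz with respect to $g$ and equals $-R$ on $P_{\theta_k}$. Hence $\dist_g(P_{\theta_k},B_{\theta_k}(x))\geq\theta_k\cdot x+R$. In the limit,
$$
\dist_g(P_\theta,B_\theta(y+t\theta))\geq t+R,\qquad t\geq-R.
$$
So every ray of the beam $\theta$ realises the distance from $P_\theta$ for all $t\geq -R$. By fact (a) of the Appendix, $\theta\in\Z$.
\end{proof}

In particular, for the Jacobi metric every $\theta\in\Z$ gives a regular beam with $t_+(y)=R$. Indeed, $h(\cdot,\theta)$ has no critical points and equals $\theta\cdot q$ outside $D$, so the set $\abs{h}\leq R$ is the slab $\abs{\theta\cdot q}\leq R$.

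\begin{lemma}\label{lma.I}
For both \eqref{pot} and \eqref{met}, one has $\I\subset\Z$. In the case \eqref{pot}, if $\I\neq\emptyset$, then $E>\max v$.
\end{lemma}

\begin{proof}
1. Let $\theta\in\I$. By compactness, there is $T>R$ such that every ray of the beam is on its outgoing line for $t\geq T-1$. The Lagrangian manifold $W_-(\R^n\times\{\theta\})$ is invariant under $\Phi_t$. Let $L(y,t)$ be its tangent plane at $W_-(y+t\theta,\theta)$. For $\abs{t}\geq T$ we have $L(y,t)=\{dp=0\}$.

The Maslov index of the path $L(y,t)$, $\abs{t}\leq T$, is therefore independent of $y$, and it is zero for large $\abs{y}$. By fact (c) of the Appendix, $L(y,t)$ is always transversal to $\{dq=0\}$. This means that $\theta\in\Z$.

2. Since $B_\theta(x)-x$ is bounded, $B_\theta$ is a proper local diffeomorphism, and hence it is onto. So through each point of $\R^n$ there passes a ray with non-zero velocity. In the case \eqref{pot} this gives $v<E$ everywhere.
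\end{proof}

\section{Proof of Theorem~\ref{th.supp}}\label{sec.6}

\subsection{An identity on two-dimensional planes}
Let $\Pi_r=\{q\in\R^n\mid q_3\geq r\}$.

\begin{proposition}\label{prop}
Let $n\geq3$, and let real functions $a,b,c\in C^\infty(\Pi_r)$ satisfy \eqref{system}. Suppose that $(a,b,c)=(q_1,q_2,-q_1)$ on $\Pi_r\setminus D$. Then this equality holds on all of $\Pi_r$.
\end{proposition}

\begin{proof}
1. Write
$$
a=q_1+\alpha,\qquad b=q_2+\beta,\qquad c=-q_1+\alpha+\zeta.
$$
The functions $\alpha,\beta,\zeta$ vanish outside $D$, and \eqref{system} becomes
\begin{align}
\partial_1\beta+\partial_2\alpha&=F_1,
& F_1&=-\nabla\alpha\cdot\nabla\beta,
\label{eq1}
\\
\partial_1\zeta+2\partial_2\beta&=F_2,
& F_2&=-\nabla\alpha\cdot\nabla\zeta-\abs{\nabla\alpha}^2-\abs{\nabla\beta}^2.
\label{eq2}
\end{align}
Here $\nabla$ is the gradient in all $n$ variables.

2. In this step, $\int$ denotes integration with respect to $dq_1dq_2$, with $q_3,\dots,q_n$ fixed. By \eqref{eq2}, $\int F_2=0$, that is,
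\begin{equation}
\int\bigl(\abs{\nabla\alpha}^2+\abs{\nabla\beta}^2+\nabla\alpha\cdot\nabla\zeta\bigr)=0.
\label{F2}
\end{equation}
Let $J$ be the operator of integration in the first variable from $-\infty$ to $q_1$. Then $\partial_1J\alpha=\alpha$, and \eqref{eq1} gives $\partial_2J\alpha=JF_1-\beta$. We integrate by parts in $q_1$, use \eqref{eq2}, and then integrate by parts in $q_2$. In each product one factor has compact support, so
\begin{align*}
\int\nabla\alpha\cdot\nabla\zeta
&=-\int\nabla J\alpha\cdot\nabla\partial_1\zeta
=\int\nabla J\alpha\cdot(2\nabla\partial_2\beta-\nabla F_2)
\\
&=2\int\abs{\nabla\beta}^2-2\int\nabla JF_1\cdot\nabla\beta-\int\nabla J\alpha\cdot\nabla F_2.
\end{align*}
Substitution into \eqref{F2} yields
\begin{equation}
\int\bigl(\abs{\nabla\alpha}^2+3\abs{\nabla\beta}^2\bigr)
=\int\bigl(2\nabla JF_1\cdot\nabla\beta+\nabla J\alpha\cdot\nabla F_2\bigr).
\label{slice}
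\end{equation}
The right hand side is cubic in $U=(\alpha,\beta,\zeta)$.

3. For $\rho\geq r$, put $M(\rho)=\norm{U}_{C^2(\Pi_\rho)}$. This function is continuous and bounded, and it vanishes for $\rho\geq R$. The constants $C$ below may depend on $U$, but not on $\rho$.

On each plane contained in $\Pi_\rho$, the right hand side of \eqref{slice} is at most $CM(\rho)^3$. Integrating over the bounded set of planes which meet $D$, we get
$$
\norm{\nabla\alpha}_{L^2(\Pi_\rho)}+\norm{\nabla\beta}_{L^2(\Pi_\rho)}\leq CM(\rho)^{3/2}.
$$
By \eqref{eq2}, we also have $\norm{\partial_1\zeta}_{L^2(\Pi_\rho)}\leq C(M(\rho)^{3/2}+M(\rho)^2)$. Since $M$ is bounded, the Poincar\'e inequality in $q_1$ gives
\begin{equation}
\norm{U}_{L^2(\Pi_\rho)}\leq CM(\rho)^{3/2}.
\label{L2}
\end{equation}

4. The half-spaces $\Pi_\rho$ are translates of one another. Hence the Sobolev and interpolation inequalities
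$$
\norm{U}_{C^2(\Pi_\rho)}\leq C\norm{U}_{H^{n+2}(\Pi_\rho)}
\leq C\norm{U}_{L^2(\Pi_\rho)}^{3/4}\norm{U}_{H^{4n+8}(\Pi_\rho)}^{1/4}
$$
hold with constants independent of $\rho$. The last norm is bounded by its value at $\rho=r$. Together with \eqref{L2}, this gives
$$
M(\rho)\leq CM(\rho)^{9/8},\qquad\rho\geq r.
$$
So for each $\rho$, either $M(\rho)=0$ or $M(\rho)\geq C^{-8}$. As $M$ is continuous and vanishes for large $\rho$, it vanishes identically.
\end{proof}

\subsection{The rest of the proof}
1. Choose coordinates in which $\theta_0,e,\nu$ are the first three basis vectors. Suppose that the conclusion fails, so that
$$
r_0=\max\{q_3\mid q\in\supp v\}>r.
$$
The rays $(\theta_0,y)$ with $y_3\geq r_0$ are straight lines. All nearby rays cross $D$ within a small neighbourhood of $\Pi_{r_0}$, and they are not affected if $v$ is cut off outside a slightly larger neighbourhood. After such a cut-off, and after moving $r$ closer to $r_0$, we may assume that $E>\max v$.

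2. The map $B_{\theta_0}$ is the identity on $\Pi_{r_0}$. Apply the construction of Section~\ref{sec.eik} to $X=\Pi_{r_0}\cap\{\abs{q}\leq2R\}$. If $r_1<r_0$ is close to $r_0$, then $h$ is defined near $X_1\times\{\theta_0\}$, where $X_1=\Pi_{r_1}\cap\{\abs{q}\leq2R\}$, and $x_3(q,\theta_0)>r$ on $X_1$.

By (i), the differential of $\wt S_E$ fixes all tangent vectors with zero $\theta$-component. By (ii), it therefore fixes all vectors with $\theta$-component $e$. So $\delta(\theta(s),y(s))=O(s^2)$ along any smooth curve of lines with $\theta(s)=\theta_0\cos s+e\sin s$ and $y_3(0)>r$. By \eqref{upper},
$$
\abs{d_qw(q,\theta(s))}+\abs{d_\theta w(q,\theta(s))}=O(s^2),\qquad q\in X_1\setminus D.
$$
The set $X_1\setminus D$ is connected and meets $\Pi_{r_0}$, where $w(\cdot,\theta_0)=0$. It follows that $w(q,\theta(s))=O(s^3)$ for $q\in X_1\setminus D$.

3. Thus the functions $a,b,c$ in \eqref{system} equal $q_1,q_2,-q_1$ on $X_1\setminus D$. Extend them by these values to $\Pi_{r_1}$. Proposition~\ref{prop} gives $a=q_1$, and so $N=\abs{\nabla a}=1$ on $\Pi_{r_1}$. This contradicts the definition of $r_0$.
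\qed

\subsection{Proof of Corollary~\ref{cor}}
(i) If the line $(\theta_0,y)$ misses $\supp v$, then so do all nearby lines, and $y\notin Y$. Conversely, suppose that $Y\subset\{y\cdot\nu\leq r\}$ for a unit vector $\nu\perp\theta_0$. Since $n\geq3$, there is a unit vector $e$ orthogonal to $\theta_0$ and $\nu$. Theorem~\ref{th.supp} gives $\supp v\subset\{q\cdot\nu\leq r\}$.

(ii) Suppose that the modified system has infinitely many invisible directions. Choose among them $\theta_k\to\theta_0$, $\theta_k\neq\theta_0$, with $(\theta_k-\theta_0)/\abs{\theta_k-\theta_0}\to e$. Take a unit vector $\nu\perp\theta_0,e$, and let $r_0$ be the maximum of $q\cdot\nu$ on $\supp v$. Then $q\cdot\nu<r_0$ on $K$.

If $r<r_0$ is close to $r_0$ and $\theta$ is close to $\theta_0$, the rays of \eqref{pot} with $y\cdot\nu>r$ are not trapped and avoid $K$. On this open set of lines, the two systems have the same smooth map $\wt S_E$. It fixes all lines with $\theta=\theta_k$, so in the limit it satisfies (i) and (ii) of Theorem~\ref{th.supp}. This contradicts $r<r_0$.
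\qed

\section{Proof of Theorem~\ref{th.trace}}\label{sec.7}

1. Sum the last identity of \eqref{jets} over an orthonormal basis of vectors $e\perp\theta$. Since the $g$-gradient of $a$ is $\partial/\partial t$, we get $\partial_t(\Delta_\theta h)=-\Tr G$. Also $\partial_th=1$ and $(\Delta_\theta+n-1)(\theta\cdot q)=0$. Hence
$$
\partial_t\bigl((\Delta_\theta+n-1)w\bigr)=n-1-\Tr G.
$$
Near the entrance of the slab, $w$ vanishes identically for all nearby directions. Therefore
\begin{equation}
\int_{-R}^{t_+(y)}(\Tr G-n+1)\,dt=-(\Delta_\theta+n-1)w.
\label{t1}
\end{equation}
Here and in the next step, the right hand sides are evaluated at $(q_+(y),\theta)$.

2. By \eqref{hw}, $t_+(y)=R+w$. Along each ray, $\theta\cdot q$ changes from $-R$ to $R$, so
\begin{equation}
\int_{-R}^{t_+(y)}\Bigl(\theta\cdot\frac{\partial q}{\partial t}-1\Bigr)dt=-w.
\label{t2}
\end{equation}
Comparing the volume forms of \eqref{jacobi} and \eqref{fermi}, we find $dq=N^{-n}(\det G)^{-1/2}dt\,dy$. The rays with $\abs{y}\geq R$ are straight, so those with $\abs{y}<R$ fill a cylinder of radius $R$ and height $2R$. Thus
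\begin{equation}
\int_{\abs{y}<R}\int_{-R}^{t_+(y)}\Bigl(\frac1{N^n\sqrt{\det G}}-1\Bigr)dt\,dy=-\int_{\abs{y}<R}w\,dy.
\label{t3}
\end{equation}
Integrate \eqref{t1} and \eqref{t2} in $y$, and add the three identities with the coefficients $1$, $-2n$, $2$. The result is \eqref{trace}.

3. Apply the inequality between the arithmetic and geometric means to the $n-1$ eigenvalues of $G$ and two copies of $N^{-n}(\det G)^{-1/2}$:
$$
\Tr G+\frac2{N^n\sqrt{\det G}}\geq(n+1)N^{-2n/(n+1)}.
$$
Since $\abs{\partial q/\partial t}=N^{-1}$, the integrand in \eqref{trace} is at least $\Psi(N)$. Finally, $\Psi$ is a strictly convex function of $N^{-1}$, and it vanishes together with its derivative at $N=1$.
\qed

\section{Proof of Theorems~\ref{th.main} and \ref{th.caustic}}\label{sec.8}

By Lemma~\ref{lma.I}, we may assume that $E>\max v$, and we have $\I\subset\Z$. Let $\theta_0\in\Z$. By Lemma~\ref{lma.Z}, the function $w$ is defined for $q$ in any given ball and $\theta$ near $\theta_0$, and
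\begin{equation}
w(q,\theta)=0\quad\text{if $q\notin D$ and $\theta\in\Z$.}
\label{wZ}
\end{equation}

1. We claim that there is no unit vector $e\perp\theta_0$ such that
\begin{equation}
w(q,\theta_0\cos s+e\sin s)=O(s^3)\quad\text{for all $q\notin D$.}
\label{flat}
\end{equation}
Suppose that \eqref{flat} holds. If $n\geq3$, Proposition~\ref{prop} with $r=-R$ gives $N=\abs{\nabla a}=1$. If $n=2$, the left hand side of \eqref{trace} vanishes, and again $N=1$. In both cases $v=0$, contrary to the assumption.

2. Let $\theta_0\notin\I$. By \eqref{lower} and \eqref{wZ}, there is $q\notin D$ with $d_\theta w(q,\theta_0)\neq0$. So near $\theta_0$, the set $\Z$ lies in the smooth hypersurface $w(q,\cdot)=0$.

3. Let $\theta_0\in\I$. By \eqref{upper}, for each $q\notin D$ the function $w(q,\cdot)$ has a critical zero at $\theta_0$. Let $Q_q$ be its Hessian there. Consider any sequence $\theta_k\to\theta_0$, $\theta_k\neq\theta_0$. Passing to a subsequence, we may assume that $(\theta_k-\theta_0)/\abs{\theta_k-\theta_0}\to e$.

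If all $\theta_k$ belong to $\Z$, then \eqref{wZ} and Taylor's formula give $Q_q(e,e)=0$. If $\delta(\theta_k)=o(\abs{\theta_k-\theta_0})$, then \eqref{upper} gives $Q_q(e,\cdot)=0$. In either case \eqref{flat} holds, which is impossible. Hence $\theta_0$ is an isolated point of $\Z$, and \eqref{simple} holds.

4. The set $\Z$ is compact by Lemma~\ref{lma.Z}, so steps 2 and 3 prove Theorem~\ref{th.caustic}. A limit of invisible directions belongs to $\Z$, so none of its rays is trapped. By the continuity of $\wt S_E$, it is invisible. Thus $\I$ is compact and discrete, and therefore finite.
\qed

\section{Proof of Theorem~\ref{th.metric}}\label{sec.9}

1. Let $\theta_0=(1,0,\dots,0)\in\I$. In steps 1--4 we show that $g$ is flat if
\begin{equation}
w(q,\theta)=o(\abs{\theta-\theta_0}^4)\quad\text{for all $q\notin D$.}
\label{four}
\end{equation}
By Lemmas~\ref{lma.eik}--\ref{lma.I}, $B_{\theta_0}$ is a diffeomorphism, and $w$ and $d_\theta w$ vanish at $\theta_0$ for $q\notin D$. By \eqref{hw} and \eqref{dh}, this means that $B_{\theta_0}$ is the identity outside $D$.

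We use $(t,y)=B_{\theta_0}^{-1}(q)$ as coordinates. Then $g$ has the form \eqref{fermi}, with $G=I$ outside $D$. The linearised geodesic equations involve only two derivatives of $g$. Hence $dB_{\theta_0}$ tends to the identity uniformly as $\varepsilon\to0$, and the number
$$
\varkappa=\sup\norm{G-I}
$$
can be made as small as we wish by the choice of $\varepsilon=\varepsilon(n,R)$.

2. Put $\theta=(\sqrt{1-\abs{\eta}^2},\eta)$. In this section a dot denotes $\partial_t$, and $\nabla$ is the gradient in $y$. By \eqref{dh},
$$
h=t\sqrt{1-\abs{\eta}^2}+y\cdot\eta+w_2+w_3+w_4+O(\abs{\eta}^5),
$$
where $w_j(t,y,\eta)$ is a homogeneous polynomial of degree $j$ in $\eta$. Expanding the eikonal equation $\dot h=(1-G\nabla h\cdot\nabla h)^{1/2}$, we obtain
\begin{align}
\dot w_2&=-\tfrac12(G-I)\eta\cdot\eta,
\label{w2}
\\
\dot w_3&=-G\eta\cdot\nabla w_2,
\label{w3}
\\
\dot w_4&=-G\eta\cdot\nabla w_3-\tfrac12G\nabla w_2\cdot\nabla w_2-\tfrac12\dot w_2^2+\tfrac12\abs{\eta}^2\dot w_2.
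\label{w4}
\end{align}

3. By \eqref{four}, the functions $w_2,w_3,w_4$ vanish outside $D$. Write $u=w_2$ and $\mathcal D=\sum_j\partial_{\eta_j}\partial_{y_j}$. From \eqref{w2} we get $G\eta=\eta-\nabla_\eta\dot u$. Integrating by parts in $y$ and in $t$, and using \eqref{w3}, we find
$$
\int G\eta\cdot\nabla w_3\,dt\,dy=-\int(\mathcal Du)\,\dot w_3\,dt\,dy=\int(\mathcal Du)\,G\eta\cdot\nabla u\,dt\,dy.
$$
So the integral of \eqref{w4} over $\R^n$ gives, for every $\eta$,
\begin{equation}
\int\bigl(2(\mathcal Du)\,G\eta\cdot\nabla u+G\nabla u\cdot\nabla u+\dot u^2\bigr)dt\,dy=0.
\label{quartic}
\end{equation}

4. Let $\mu$ be the standard Gaussian measure in $\eta\in\R^{n-1}$. Let $(\cdot,\cdot)$ and $\norm{\cdot}$ refer to $L^2(dt\,dy\,d\mu)$, and put $\mathcal X=\eta\cdot\nabla$. Integration by parts in $\eta$ gives
$$
(\mathcal Du,\mathcal Xu)=\norm{\mathcal Xu}^2-\norm{\nabla u}^2-\sum_j(\partial_{y_j}u,\mathcal X\partial_{\eta_j}u).
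$$
After two integrations by parts in $y$, the last sum becomes $(\mathcal Xu,\mathcal Du)$. Therefore
$$
2(\mathcal Du,\mathcal Xu)+\norm{\nabla u}^2=\norm{\mathcal Xu}^2.
$$
Now integrate \eqref{quartic} with respect to $\mu$ and write $G=I+(G-I)$. For fixed $(t,y)$, the components of $\nabla u$ belong to the finite-dimensional space of quadratic forms in $\eta$, on which all norms are equivalent. Hence
$$
\norm{\mathcal Xu}^2+\norm{\dot u}^2\leq C_n\varkappa\norm{\nabla u}^2.
$$
A product of two non-zero polynomials is non-zero. So, by compactness,
$$
\abs{\xi}^2\int\abs{P}^2d\mu\leq C_n'\int(\xi\cdot\eta)^2\abs{P}^2d\mu
$$
for all $\xi\in\R^{n-1}$ and all complex quadratic forms $P(\eta)$. By Plancherel's theorem in $y$, this gives $\norm{\nabla u}^2\leq C_n'\norm{\mathcal Xu}^2$. If $C_nC_n'\varkappa\leq1$, we conclude that $\dot u=0$. By \eqref{w2}, $G=I$, and so $g$ is flat.

5. Now let $g$ be non-flat. If \eqref{cubic} failed at some $\theta_0\in\I$, then \eqref{upper} would give \eqref{four}, which we have just excluded. This proves \eqref{cubic}.

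Finally, let $\theta_0\in\Z$. Then there is $q\notin D$ such that the function $f=w(q,\cdot)$ has a non-zero derivative of order at most $4$ at $\theta_0$. For $\theta_0\in\I$ this follows from steps 1--4, and for $\theta_0\notin\I$ from \eqref{lower}. By Lemma~\ref{lma.Z}, $f$ vanishes on $\Z$. So near $\theta_0$, in local coordinates, $\Z$ is covered by the smooth hypersurfaces
$$
\{\partial^\gamma f=0,\ d\partial^\gamma f\neq0\},\qquad\abs{\gamma}\leq3.
$$
Since $\Z$ is compact and contains $\I$, the proof is complete.
\qed

\section*{Appendix: Focal points}

Let $g$ be a complete metric on $\R^n$, and let $P\subset\R^n$ be a hyperplane. The focal points of $P$ are the critical values of its normal exponential map. We use the following classical facts.

(a) \emph{A geodesic normal to $P$ does not realise the distance from $P$ beyond its first focal point.} See e.g.\ \cite{Sakai}.

(b) \emph{If $P$ has no focal points, then its normal exponential map is a diffeomorphism onto $\R^n$.} Indeed, fix $q$ and consider the energy functional on the Hilbert manifold of $H^1$ paths from $P$ to $q$. It satisfies the Palais--Smale condition, and its critical points correspond to the preimages of $q$. By the Morse index theorem they are all non-degenerate and of index zero. By Morse theory \cite{Palais}, the path space has one component for each critical point. Since this space is connected, $q$ has exactly one preimage.

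(c) \emph{Let $H$ be a Hamiltonian with $\partial_p^2H>0$, and let $L(t)$, $\abs{t}\leq T$, be a Lagrangian plane transported by the linearised flow. Suppose that $L(\pm T)$ are transversal to $V=\{dq=0\}$. Then the Maslov index of the path $L$ with respect to $V$ equals, up to a sign convention, $\sum_t\dim(L(t)\cap V)$.} The index is invariant under homotopies which keep the endpoints transversal to $V$. See \cite{Arnold,Duistermaat}.

\end{document}
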